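\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hg}{H_{\mathrm{geo}}}

\title{Improved Converse Bounds on the Minimum Feedback\\ for Collision-Free Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A base station has detected $k$ active users in a population of $n$ and must give them distinct slots, out of $b\ge k$, by broadcasting one message. How short can this message be? Kang and Yu located the minimum variable-length rate within an interval of $\log(e)$ bits for large $n$, and identified fixed-length codes with perfect hash families. This paper sharpens the converse in both settings. For $b=k$, a fixed-length code needs at least $\left(1+\frac{1}{400k^4}-o(1)\right)\frac{k^{k-1}}{k!}\log(n)$ messages as $n\to\infty$. Earlier improvements of the Fredman--Koml\'os coefficient $k^{k-1}/k!$ add less than $k/4$ to it. The present one adds $e^{k-O(\log k)}$, and surpasses them for every $k\ge27$. The proof rests on a lower bound for the gap in Jensen's inequality for low-rank matrices with zero diagonal. For variable-length codes with $b=k$ and $n\to\infty$, the volume bound is shown not to be tight for any $k\ge2$. When $b/k\to\infty$ and $n/k^2\to\infty$, the minimum variable-length rate is determined up to $o(1)$ bits, and random coding is optimal.
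\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} a machine-type network, a base station serves a very large number $n$ of devices, of which only a few have data at a given moment. Suppose that the base station has identified the $k$ active devices and has $b\ge k$ orthogonal slots to offer. It broadcasts one message, and each active device computes its slot from this message and its own index. This paper asks how much information the message must carry if no two active devices may pick the same slot.

Kang and Yu \cite{KY} posed this question and showed that for $b=k$ the answer is about $\log(e)$ bits per active user. A fixed-length message needs a further $\Theta(\log\log(n))$ bits, whereas the rate of a variable-length message stays bounded as $n$ grows. Two gaps remain. For variable-length codes, the random coding bound and the volume bound are up to $\log(e)$ bits apart as $n\to\infty$. The same overhead appears in the later extension of Song, Attiah and Yu \cite{SAY}. For fixed-length codes, which are perfect hash families, the known bounds on the number of messages differ by a factor of order $k^2$.

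This paper proves three converse results. The first concerns fixed-length codes with $b=k$. Let $T^*(n,k)$ be the least number of messages, and put
\begin{equation}
\tau_k=\liminf_{n\to\infty}\frac{T^*(n,k)}{\log(n)},
\end{equation}
so that $1/\tau_k$ is the largest rate of a perfect $k$-hash code. Fredman and Koml\'os \cite{FK} proved in 1984 that $\tau_k\ge k^{k-1}/k!$; see also \cite{Korner,Nilli}. Theorem~\ref{thm:fixed} gives
\begin{equation}\label{eq:new}
\tau_k\ge\left(1+\frac{1}{400k^4}\right)\frac{k^{k-1}}{k!},\qquad k\ge3.
\end{equation}
The Fredman--Koml\'os bound has been improved before, for $k=4$ by Ar{\i}kan \cite{Arikan} and by Dalai, Guruswami and Radhakrishnan \cite{DGR}, and for all $k\ge5$ by Guruswami and Riazanov \cite{GR}, with refinements by Costa, Dalai and Della Fiore \cite{CD,DCD}. None of those bounds exceeds
\begin{equation}\label{eq:old}
\frac{k^{k-1}}{k!}+\frac{1}{\log\frac{k}{k-3}},
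\end{equation}
so their relative gain is exponentially small in $k$. That $\tau_k$ is at least \eqref{eq:old} is the case $b=k$ of a conjecture of Della Fiore, Costa and Dalai \cite[Conjecture~1]{DCD}. The relative gain in \eqref{eq:new} is only polynomially small, and \eqref{eq:new} proves this case of the conjecture for all $k\ge27$.

The other two results concern variable-length codes. For $b=k$, Theorem~\ref{thm:var} raises the converse of \cite{KY} by $1/(k+1)$ bits for even $k$, and by $1/(k^2+1)$ bits for odd $k$ as $n\to\infty$. At low load, Theorem~\ref{thm:low} closes the gap altogether. In particular, if $k\ll b\ll k^2\ll n$, the minimum rate is the volume bound plus $\log(e)+o(1)$ bits.

These results do not close either gap at $b=k$. There the gain, measured in bits of feedback, tends to zero as $k$ grows, and the exact additive constant remains open.

The main tool, Lemma~\ref{lem:rank}, says that a low-rank matrix with zero diagonal must have many entries noticeably below its average. It is a one-sided relative of Alon's theorem on perturbed identity matrices \cite{Alon} and of the moment inequality of Lata{\l}a and Nayar \cite{LN}. Those results control the size of a deviation but not its sign, and the sign is what matters here. The proof observes a user through Gaussian noise, as in Eldan's stochastic localization \cite{Eldan} in the form given in \cite{EM}, and then correlates the innovations of two such observations. Processes driven by correlated Brownian motions are used for a different purpose in \cite{EMR}. The idea of choosing correlated users in the Fredman--Koml\'os argument comes from \cite{Arikan,DGR,GR}. What is new is that the correlation is chosen after all but three of the users have been fixed.

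Section~\ref{sec:setup} sets up the problem and recalls the known bounds. Section~\ref{sec:converse} treats $b=k$. Section~\ref{sec:low} treats $b>k$, with the proof given in the appendix.

We write $[n]=\{1,\dots,n\}$, $\binom{[n]}{k}$ for its $k$-element subsets, and $a^{\underline{j}}=a(a-1)\cdots(a-j+1)$. Sets are in boldface. The logarithms $\log$ and $\ln$ have bases $2$ and $e$. Entropy $H(\cdot)$ is in bits and mutual information $I(\cdot\,;\cdot)$ is in nats. For a symmetric matrix $D$, we write $|D|=(D^2)^{1/2}$ and $\|D\|_1=\tr|D|$. The positive semidefinite order is $\preceq$.

\section{Feedback for Collision-Free Scheduling}\label{sec:setup}

\subsection{Problem Formulation}

A feedback code consists of functions $h_1,\dots,h_T:[n]\to[b]$ and an encoder $f:\binom{[n]}{k}\to[T]$. On receiving message $t$, an active user $x$ takes slot $h_t(x)$. The code is \emph{collision-free} if $h_{f(\mathbf A)}$ is injective on $\mathbf A$ for every activity pattern $\mathbf A\in\binom{[n]}{k}$. The functions then form a perfect hash family.

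As in \cite{KY}, the minimum fixed-length rate is $R_f^*(n,k,b)=\log T^*(n,k,b)$, where $T^*$ is the least $T$ of a collision-free code. The minimum variable-length rate is
\begin{equation}
R_v^*(n,k,b)=\sup_Q\,\min H(f(\mathbf A)),
\end{equation}
where $\mathbf A$ has distribution $Q$ and the minimum is over collision-free codes. All our lower bounds use the uniform $Q$. The argument $b$ is dropped when $b=k$.

\subsection{Known Bounds}

Put
\begin{equation}
p_j=\frac{b^{\underline{j}}}{b^j},\qquad c_j=\frac{n^j}{n^{\underline{j}}},
\end{equation}
and note that $c_j$ is nondecreasing in $j$. By Maclaurin's inequality, any function $h:[n]\to[b]$ sends $j$ independent uniform users to distinct slots with probability at most $p_j$. These users are distinct with probability $1/c_j$. Hence
\begin{equation}\label{eq:volume}
\Pr(h\text{ is injective on a uniform $j$-subset of }[n])\le c_jp_j .
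\end{equation}
Let
\begin{equation}
\Hg(p)=\log\frac1p+\frac{1-p}{p}\log\frac1{1-p}
\end{equation}
be the entropy of the geometric distribution with parameter $p$. The following bounds are obtained in the proofs of Theorems 2--5 of \cite{KY}, before Stirling's formula is applied.

\begin{prop}[Kang and Yu \cite{KY}]\label{prop:KY}
For $2\le k\le b\le n$,
\begin{equation}\label{eq:KY}
\log\frac{1}{c_kp_k}\le R_v^*(n,k,b)\le\Hg(p_k)<\log\frac1{p_k}+\log(e).
\end{equation}
\end{prop}

The left side of \eqref{eq:KY} is the volume bound. The upper bound comes from drawing the $h_t$ independently at random and sending the index of the first one that works.

For fixed-length codes with $b=k$, random coding gives $\tau_k\le(k-1)/\log\frac{1}{1-p_k}$ \cite{FK,Korner}, which is about $k^2\ln(2)$ times the Fredman--Koml\'os coefficient. For large $k$, Xing and Yuan \cite{XY} and Li and Shi \cite{LS} have lowered this bound by exponentially small relative amounts.

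\section{Converse for Minimum Feedback Rate for $b=k$}\label{sec:converse}

The Fredman--Koml\'os argument bounds an exponential moment of the number of functions that are injective on $k-1$ random users, and passes to the mean by Jensen's inequality. Once $k-3$ of these users are fixed, the count is a matrix indexed by the other two. This matrix has zero diagonal and low rank. We first show that Jensen's inequality has a definite gap for every such matrix.

\subsection{A Low-Rank Inequality}

\begin{lem}\label{lem:rank}
Let $w$ be a real symmetric matrix with zero diagonal, indexed by a finite set $\mathbf V$, and let $\bar w$ be the average of its entries. Suppose that $L>0$ satisfies
\begin{equation}\label{eq:hyp}
\frac{1}{|\mathbf V|^2}\sum_{x,x'\in\mathbf V}e^{-w(x,x')}\le e^{-L},
\end{equation}
and let $r\ge\max\{\operatorname{rank}(w),L\}$. Then
\begin{equation}
\bar w\ge L+\frac{L^3}{750\,r^2}.
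\end{equation}
\end{lem}

The proof uses three standard facts.

\emph{(F1) Innovations \cite{FKK}.} Let $\xi$ be a bounded random vector, $U$ a random variable, and $W$ a standard Brownian motion independent of $(\xi,U)$. Put $Y_s=s\xi+W_s$, $\mathcal F_s=\sigma(U,Y_u:u\le s)$ and $m_s=\E[\xi\,|\,\mathcal F_s]$. Then $B_s=Y_s-\int_0^sm_u\,du$ is a standard Brownian motion with respect to $(\mathcal F_s)$. In particular, it is independent of $U$.

\emph{(F2) Gaussian noise \cite{Gross,BGL}.} For $0\le\rho<1$, consider the channel $g\mapsto\rho g+\sqrt{1-\rho^2}\,Z$, with $Z$ a standard Gaussian vector. If $F_j$ is a linear combination of Hermite polynomials of total degree $j$, then $\E F_j(\rho g+\sqrt{1-\rho^2}\,Z)=\rho^jF_j(g)$. Also, the relative entropy of the output with respect to the standard Gaussian measure is at most $\rho^2$ times that of the input.

\emph{(F3) Trace norm.} For $D$ symmetric and $P\succeq0$, the quantity $\|P^{1/2}DP^{1/2}\|_1$ equals $\|C^\top DC\|_1$ whenever $CC^\top=P$, is nondecreasing in $P$, and satisfies
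\begin{align}
\|P^{1/2}DP^{1/2}\|_1&\le\tr(|D|P),\label{eq:tn1}\\
\|P^{1/2}DP^{1/2}\|_1^2&\le\|D\|_1\,\|PDP\|_1.\label{eq:tn2}
\end{align}
The first two claims hold because $C_1C_1^\top\preceq C_2C_2^\top$ implies $C_1=C_2K$ for a contraction $K$. For \eqref{eq:tn1}, split $D$ into its positive and negative parts. For \eqref{eq:tn2}, we may assume by continuity that $P$ is invertible. Apply the three-lines theorem to $z\mapsto\tr(P^zDP^z\Gamma)$ on $0\le\operatorname{Re}z\le1$, and maximize over orthogonal $\Gamma$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rank}]
Let $(X,X')$ have any joint distribution whose marginals are uniform on $\mathbf V$. The variational formula for relative entropy and \eqref{eq:hyp} give
\begin{equation}\label{eq:gibbs}
L\le\E\,w(X,X')+I(X;X').
\end{equation}
We look for a coupling that lowers the mean of $w$ by more than it costs in mutual information.

Write $w(x,x')=\phi(x)^\top J\phi(x')$, where $J$ is symmetric and $\phi(x)$ has $\operatorname{rank}(w)$ coordinates. Let $X$ be uniform on $\mathbf V$. For side information $U$ jointly distributed with $X$, define
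\begin{equation}
\Sigma_U=\E\operatorname{Cov}(\phi(X)\,|\,U),\qquad a(U)=\|\Sigma_U^{1/2}J\Sigma_U^{1/2}\|_1 .
\end{equation}

\emph{Step 1: A lower bound on $a(U)$.} Let $X'$ be a conditionally independent copy of $X$ given $U$. Since the diagonal of $w$ vanishes,
\[
\tr(J\Sigma_U)=\E\,w(X,X)-\E\,w(X,X')=-\E\,w(X,X').
\]
We have $a(U)\ge|\tr(J\Sigma_U)|$ and $I(X;X')\le I(X;U)$, so \eqref{eq:gibbs} gives
\begin{equation}\label{eq:step1}
a(U)\ge L-I(X;U).
\end{equation}

\emph{Step 2: One observation and one coupling.} Fix $U$ with $a=a(U)>0$, and fix $\gamma>0$. We construct side information $U^+$ such that
\begin{equation}\label{eq:cost}
I(X;U^+)\le I(X;U)+\frac{\gamma r}{2}
\end{equation}
and, with $a_+=a(U^+)$,
\begin{equation}\label{eq:step2}
\bar w-L\ge\rho\gamma\,\frac{a_+^2}{a}-\rho^2\left(a-a_++\frac{\gamma r}{2}\right)\qquad\text{for all }0\le\rho<1 .
\end{equation}

Choose a matrix $C$ with $d\le r$ linearly independent columns such that $CC^\top=\Sigma_U$. Then $\phi(X)-\E[\phi(X)\,|\,U]=C\xi$ for a bounded random vector $\xi\in\mathbb R^d$ with $\E[\xi\,|\,U]=0$ and $\E\,\xi\xi^\top=\mathrm{Id}$. Put $D=C^\top JC$, so that $\|D\|_1=a$. Take $Y_s,m_s,B_s$ as in (F1), with $W$ independent of $(X,U)$, and set
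\[
U^+=\big(U,(Y_s)_{s\le\gamma}\big),\qquad P_s=\E(\xi-m_s)(\xi-m_s)^\top,\qquad\bar P=\frac1\gamma\int_0^\gamma P_s\,ds .
\]
Given $U$, the endpoint $Y_\gamma$ is a sufficient statistic for $X$. The capacity bound for the Gaussian channel therefore gives
\begin{equation}\label{eq:cap}
I\big(X;(Y_s)_{s\le\gamma}\,\big|\,U\big)\le\frac\gamma2\,\E|\xi|^2\le\frac{\gamma r}{2},
\end{equation}
which proves \eqref{eq:cost}. Next, $\Sigma_{U^+}=CP_\gamma C^\top$, so $a_+=\|P_\gamma^{1/2}DP_\gamma^{1/2}\|_1$. As $P_s$ is nonincreasing in $s$, we have $P_\gamma\preceq\bar P$. Thus (F3) gives
\begin{equation}\label{eq:norms}
\tr(|D|P_\gamma)\ge a_+,\qquad\|\bar PD\bar P\|_1\ge\frac{a_+^2}{a}.
\end{equation}

Let $G=B_\gamma/\sqrt\gamma$ and $F(G)=\E[\xi\,|\,G]$. By (F1), $G$ is standard Gaussian and independent of $U$. Hence
\begin{equation}\label{eq:regress}
\E[\phi(X)\,|\,G]=\E\,\phi(X)+CF(G).
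\end{equation}
Since $\E F(G)=0$, the Hermite expansion of $F$ by degree is $F=\sum_{j\ge1}F_j$. From $B_\gamma=W_\gamma+\int_0^\gamma(\xi-m_s)\,ds$ we get $\E\,\xi G^\top=\sqrt\gamma\,\bar P$, so
\begin{equation}\label{eq:linear}
F_1(g)=\sqrt\gamma\,\bar Pg .
\end{equation}
Moreover, $G$ is $\mathcal F_\gamma$-measurable, so $F(G)=\E[m_\gamma\,|\,G]$ and
\begin{equation}\label{eq:energy}
\E\,F(G)F(G)^\top\preceq\E\,m_\gamma m_\gamma^\top=\mathrm{Id}-P_\gamma .
\end{equation}

Choose an orthogonal matrix $\Gamma$ with $\tr(\bar PD\bar P\,\Gamma)=-\|\bar PD\bar P\|_1$. Put
\[
G'=\rho\,\Gamma G+\sqrt{1-\rho^2}\,Z,
\]
where $Z$ is a standard Gaussian vector independent of everything above. Generate $X'$ from $G'$ using the conditional distribution of $X$ given $G$. Since $G'$ is standard Gaussian, $X'$ is uniform, and $X-G-G'-X'$ is a Markov chain.

Rotations preserve Hermite degree, so \eqref{eq:regress} and (F2) give
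\begin{equation}\label{eq:expand}
\E\,w(X,X')=\bar w+\sum_{j\ge1}\rho^j\,\E\big[F_j(G)^\top DF_j(\Gamma G)\big].
\end{equation}
By \eqref{eq:linear} and \eqref{eq:norms}, the term $j=1$ equals $-\rho\gamma\|\bar PD\bar P\|_1\le-\rho\gamma a_+^2/a$. For the other terms, use $|u^\top Dv|\le\frac12(u^\top|D|u+v^\top|D|v)$. By \eqref{eq:energy} and \eqref{eq:norms}, their sum is at most
\[
\rho^2\sum_{j\ge2}\E\big[F_j(G)^\top|D|F_j(G)\big]\le\rho^2\tr\big(|D|(\mathrm{Id}-P_\gamma)\big)\le\rho^2(a-a_+).
\]

To bound the mutual information, apply (F2) to the distribution of $\Gamma G$ given $X=x$, and average over $x$. This gives $I(X;G')\le\rho^2I(X;G)$. Since $G$ is independent of $U$, we have $I(X;G)\le I(X,U;G)=I(X;G\,|\,U)$, which is at most $\gamma r/2$ by \eqref{eq:cap}. Therefore
\[
I(X;X')\le I(X;G')\le\rho^2\,\frac{\gamma r}{2}.
\]
Substituting these estimates and \eqref{eq:expand} into \eqref{eq:gibbs} proves \eqref{eq:step2}.

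\emph{Step 3: Choosing the side information.} The bound \eqref{eq:step2} is useful when $a_+$ is comparable to $a$. Let $U_0$ be constant. Given $U_i$, put
\[
a_i=a(U_i),\qquad\Delta_i=\frac{L}{15}\sqrt{\frac{L}{a_i}},\qquad\gamma_i=\frac{2\Delta_i}{r},
\]
and let $U_{i+1}=U_i^+$ be constructed with $\gamma=\gamma_i$. Stop at the first $i$ for which $a_{i+1}\ge0.64\,a_i$.

We claim that every $a_i$ produced is at least $L/2$. By \eqref{eq:step1}, $a_0\ge L$. Suppose that $a_i\ge L/2$ and that the process did not stop before $i$. Then $\Delta_j\le0.8\,\Delta_{j+1}$ for $j<i$, so \eqref{eq:cost} gives
\[
I(X;U_{i+1})\le\sum_{j\le i}\Delta_j\le5\Delta_i\le\frac{\sqrt2}{3}L<\frac L2 .
\]
By \eqref{eq:step1}, $a_{i+1}\ge L/2$, which proves the claim. The $a_i$ decrease geometrically until the process stops, so it does stop.

At the stopping index, $\gamma_ir/2=\Delta_i\le\frac{2\sqrt2}{15}a_i<0.19\,a_i$. Also $\gamma_i<1$, because $L\le r$. Taking $\rho=\gamma_i/3$ in \eqref{eq:step2} gives
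\[
\bar w-L\ge\gamma_i^2a_i\left(\frac{0.64^2}{3}-\frac{0.36+0.19}{9}\right)\ge\frac{4L^3}{225\,r^2}\cdot\frac{3}{40}=\frac{L^3}{750\,r^2}.
\]
\end{IEEEproof}

\subsection{Fixed-Length Code}

\begin{thm}\label{thm:fixed}
For $3\le k\le n$, every collision-free code with $b=k$ has
\begin{equation}\label{eq:fixed}
T\ge\left(1+\frac{1}{400k^4}\right)\frac{k^{k-1}}{k!}\cdot\frac{n^{\underline{k-1}}}{n^{k-1}}\,\log\left(\frac{n-k+3}{2}\right).
\end{equation}
Thus $R_f^*(n,k)$ is at least the logarithm of the right-hand side, and \eqref{eq:new} holds.
\end{thm}

\begin{IEEEproof}
Fix a set $\mathbf S$ of $k-3$ users, and put $\mathbf V=[n]\setminus\mathbf S$ and $N=n-k+3$. Let $M$ be the number of indices $t$ for which $h_t$ is injective on $\mathbf S$. Each such $h_t$ leaves a set $\mathbf F_t$ of three slots unused by $\mathbf S$. For $x,x'\in\mathbf V$, define
\begin{equation}
v(x,x')=\sum_t\ \sum_{\substack{s,s'\in\mathbf F_t\\ s\ne s'}}\mathbf 1[h_t(x)=s]\,\mathbf 1[h_t(x')=s'],
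\end{equation}
where $t$ runs over these $M$ indices. The matrix $v$ is symmetric, has zero diagonal, and has rank at most $3M$. For $x\ne x'$, the entry $v(x,x')$ counts the functions that are injective on $\mathbf S\cup\{x,x'\}$.

The hypothesis \eqref{eq:hyp} comes from Hansel's deletion argument \cite{Hansel,Nilli}. Fix $x'\in\mathbf V$. Independently for each $h_t$ that is injective on $\mathbf S\cup\{x'\}$, choose one of its two unused slots at random, and delete every user that $h_t$ sends there. A user $x\in\mathbf V\setminus\{x'\}$ survives with probability $2^{-v(x,x')}$. Two such users $x,x''$ cannot both survive, because some $h_t$ is injective on $\mathbf S\cup\{x',x,x''\}$. Hence $\sum_{x\ne x'}2^{-v(x,x')}\le1$. Adding the diagonal terms gives
\begin{equation}\label{eq:hansel}
\frac1{N^2}\sum_{x,x'\in\mathbf V}2^{-v(x,x')}\le\frac2N .
\end{equation}
Put $L=\ln(N/2)>0$. Since $v\le M$, \eqref{eq:hansel} implies $L\le M\ln(2)$. So Lemma~\ref{lem:rank} applies to $w=v\ln(2)$ with $r=3M$, and the average $\bar v$ of the entries of $v$ satisfies
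\begin{equation}\label{eq:local}
\bar v\ln(2)\ge L+\frac{L^3}{750\,(3M)^2}.
\end{equation}

Now choose $\mathbf S$ uniformly at random, and put $z=Tc_{k-1}p_{k-1}\ln(2)/L$. By \eqref{eq:volume} and $p_{k-3}=p_{k-1}k^2/6$,
\[
\E[\bar v]\ln(2)\le zL,\qquad\E[3M]\le3Tc_{k-3}p_{k-3}\le\frac{zLk^2}{2\ln(2)} .
\]
Averaging \eqref{eq:local} and using the convexity of $u\mapsto u^{-2}$, we obtain
\[
z\ge1+\frac{4\ln^2(2)}{750\,z^2k^4}>1+\frac{1}{391\,z^2k^4}.
\]
If $z<1+1/(400k^4)$, then $391z^2<400$, which contradicts the last display. Hence $z\ge1+1/(400k^4)$. As $p_{k-1}=k!/k^{k-1}$, this is \eqref{eq:fixed}.
\end{IEEEproof}

The amount that \eqref{eq:new} adds to the Fredman--Koml\'os coefficient is $k^{k-5}/(400\,k!)$, while \eqref{eq:old} adds less than $k\ln(2)/3<k/4$. The sequence $k^{k-6}/k!$ is increasing for $k>6$ and exceeds $100$ at $k=27$. So \eqref{eq:new} is stronger than \eqref{eq:old} for every $k\ge27$. At $k=50$, for example, the two increments are about $2.3\times10^9$ and $11.2$.

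\subsection{Variable-Length Code}

A code that meets the volume bound must cover every activity pattern exactly once. The next proof shows that the excess rate is at least the fraction of patterns for which this fails, and then bounds that fraction from below.

\begin{thm}\label{thm:var}
For $2\le k<n$,
\begin{equation}
R_v^*(n,k)\ge\log\left(\frac{k^k}{k!}\right)-\log\left(\frac{n^k}{n^{\underline{k}}}\right)+
\begin{cases}
\dfrac1{k+1},&k\text{ even},\\[2ex]
\dfrac1{k^2+1}-\dfrac1{n-k+2},&k\text{ odd}.
\end{cases}
\end{equation}
Thus there is no $k\ge2$ for which the volume bound is tight as $n\to\infty$.
\end{thm}

\begin{IEEEproof}
Fix a collision-free code, let $\mathbf A$ be uniform, and put $\pi_t=\Pr(f(\mathbf A)=t)$ and $q=c_kp_k$. By \eqref{eq:volume}, $\pi_t\le q$. Call $t$ \emph{heavy} if $\pi_t\ge q/2$, and \emph{light} otherwise. Let $\nu(\mathbf A)$ be the number of heavy $t$ for which $h_t$ is injective on $\mathbf A$.

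If $\nu(\mathbf A)\ne1$, then either $f(\mathbf A)$ is light, or $h_t$ is injective on $\mathbf A$ for some heavy $t\ne f(\mathbf A)$. Since $1-u\le u\log(1/u)$ for $\frac12\le u\le1$,
\begin{equation}\label{eq:excess}
\Pr(\nu(\mathbf A)\ne1)\le\sum_{t\text{ light}}\pi_t+\sum_{t\text{ heavy}}(q-\pi_t)\le\sum_t\pi_t\log\frac{q}{\pi_t}=H(f(\mathbf A))-\log\frac1q .
\end{equation}

Let $k$ be even. A function into $[k]$ is injective on either zero or two of the $k$-subsets of a given $(k+1)$-set. The sum of $\nu$ over these $k+1$ subsets is therefore even, so at least one of them has $\nu\ne1$. Averaging over $(k+1)$-sets gives $\Pr(\nu(\mathbf A)\ne1)\ge1/(k+1)$.

For odd $k$, choose a uniform $(k-2)$-set $\mathbf S$, and let $M$ count the heavy $t$ for which $h_t$ is injective on $\mathbf S$. There are at most $2/q$ heavy indices, so $\E M\le2p_{k-2}/p_k=k^2$. On the remaining $N=n-k+2$ users, join $x$ and $x'$ when $\nu(\mathbf S\cup\{x,x'\})=1$. The $M$ functions partition the edges of any clique of this graph into at most $M$ complete bipartite graphs. By the Graham--Pollak theorem \cite{GP}, a complete graph with such a partition has at most $M+1$ vertices. By Tur\'an's theorem, at most $(1-\frac1{M+1})N^2$ ordered pairs are then adjacent. Hence
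\[
\Pr(\nu(\mathbf A)\ne1)\ge\E\left[\frac1{M+1}\right]-\frac1N\ge\frac1{k^2+1}-\frac1N .
\]
In both cases, \eqref{eq:excess} completes the proof.
\end{IEEEproof}

\section{Feedback Rate for $b>k$}\label{sec:low}

When slots are plentiful, the converse can be raised all the way to the random coding bound. The proof is in the appendix.

\begin{thm}\label{thm:low}
Consider any sequence of parameters $2\le k\le b\le n$ with $k/b\to0$ and $k^2/n\to0$. Then
\begin{equation}
R_v^*(n,k,b)=\Hg\left(\frac{b^{\underline{k}}}{b^k}\right)-o(1).
\end{equation}
Thus random coding with the greedy encoder is optimal up to a vanishing number of bits. If also $k^2/b\to\infty$, then
\begin{equation}\label{eq:exact}
R_v^*(n,k,b)=\log\left(\frac{b^k}{b^{\underline{k}}}\right)+\log(e)+o(1).
\end{equation}
\end{thm}

The reason is that adding a user can only create collisions. If users became active independently of one another, the failures of different functions would be positively correlated, and no design could do better than independent functions. A fixed number of active users breaks this independence. When $k/b$ is small, however, one more user changes the success probability only slightly, and the number of users can be randomized at negligible cost.

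\section{Conclusions}

This paper strengthens the converse bounds for collision-free scheduling. For fixed-length codes with $b=k$, the relative gain over the Fredman--Koml\'os bound goes from exponentially small to order $k^{-4}$. For variable-length codes, the volume bound is not tight at $b=k$, and the random coding bound is asymptotically exact when $k/b\to0$ and $k^2/n\to0$.

Two natural statements remain unproved. The first is \eqref{eq:exact} for $b=k$, with $k\to\infty$ and $k^2/n\to0$. The method of Theorem~\ref{thm:low} does not reach this case, because the last user changes the success probability by a factor of $k$. The second is that $\tau_k$ exceeds the Fredman--Koml\'os coefficient by a factor bounded away from one, or growing with $k$.

\appendix[Proof of Theorem~\ref{thm:low}]

Write $\delta=k/b$ and $p=p_k$. All limits are taken along the given sequence of parameters. We first show that no family covers activity patterns noticeably faster than a random one.

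\begin{lem}\label{lem:cover}
Fix $\Lambda>0$, and let $\mathbf A$ be uniform on $\binom{[n]}{k}$. Uniformly over $T\le\Lambda/p$ and over $h_1,\dots,h_T:[n]\to[b]$,
\begin{equation}\label{eq:cover}
\Pr(\text{no $h_t$ is injective on }\mathbf A)\ge(1-p)^T-o(1).
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $x_1,x_2,\dots$ be independent uniform users. Say that $h_t$ \emph{separates} a list of users if its values on the list are pairwise distinct. Put $j_0=\lceil\delta^{-5/4}\rceil$. Let $j=j_0$ if $k\ge2j_0$, and $j=k$ otherwise, so that $j\le2j_0$ in both cases. Put
\[
\ell=k-j,\qquad\lambda=\max\{j-\delta^{-3/4},0\},
\]
and let $K$ be an independent Poisson variable with mean $\lambda$.

By Chebyshev's inequality, $\Pr(K>j)\le j\delta^{3/2}=o(1)$. With probability $1-o(1)$ the users $x_1,\dots,x_k$ are distinct, and they then form a uniform $k$-set. If $K\le j$, a function that does not separate $x_1,\dots,x_{\ell+K}$ does not separate $x_1,\dots,x_k$. It therefore suffices to prove the bound \eqref{eq:cover} for the probability $\theta$ that no $h_t$ separates $x_1,\dots,x_{\ell+K}$.

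Condition on $x_1,\dots,x_\ell$, and let $q_t$ be the conditional probability that $h_t$ separates $x_1,\dots,x_{\ell+K}$. The multiplicities of the $n$ users among the last $K$ entries are independent Poisson variables, and the failure of $h_t$ is an increasing event in them. Harris's inequality \cite{Harris} states that increasing events of independent variables are positively correlated. Hence
\begin{equation}\label{eq:harris}
\theta\ge\E\prod_{t=1}^T(1-q_t).
\end{equation}
Since $p_{i+1}=(1-i/b)\,p_i$, we have $p_i\le p(1-\delta)^{i-k}$ for every $i\ge0$. For $\delta\le1/2$ we also have $-\ln(1-\delta)\le\delta+\delta^2$. Therefore
\begin{equation}\label{eq:mean}
\E q_t\le\E\,p_{\ell+K}\le p(1-\delta)^{-j}e^{-\lambda\delta}\le p\exp\big(j\delta^2+\delta^{1/4}\big)=(1+o(1))\,p .
\end{equation}

If $\ell=0$, the $q_t$ are constants, and \eqref{eq:harris} and \eqref{eq:mean} give
\[
\theta\ge(1-p)^T-\sum_t\max\{q_t-p,0\}\ge(1-p)^T-o(1).
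\]

Otherwise $j=j_0$ and $\ell\ge k/2\ge j_0$. We show that all the $q_t$ are then small. Let $\mu_t(x)$ be the fraction of all users that $h_t$ sends to the slot $h_t(x)$, and put $\sigma_t=\sum_{i\le\ell}\mu_t(x_i)$. If $h_t$ separates $x_1,\dots,x_\ell$, then $\sigma_t$ is the fraction of users whose slot is already taken. If it does not, then $q_t=0$. Either way, $q_t\le e^{-\lambda\sigma_t}$.

There are only $b$ slots, so $\Pr(b\mu_t(x_i)\le u)\le u$ for all $u\ge0$. Thus $b\sigma_t$ stochastically dominates a sum of $\ell$ independent uniform variables on $[0,1]$, and
\[
\Pr\left(b\sigma_t\le\frac\ell6\right)\le\frac{(\ell/6)^\ell}{\ell!}\le2^{-\ell}.
\]
Since $T\le\Lambda(1-\delta)^{-k}\le\Lambda(1-\delta)^{-2\ell}$ and $\ell\ge j_0\to\infty$, we have $T2^{-\ell}=o(1)$. So with probability $1-o(1)$, every $q_t$ is at most $\epsilon=e^{-\lambda\delta/12}$. Here $\epsilon=o(1)$, because $\lambda\delta\ge\delta^{-1/4}-\delta^{1/4}$. On this event, $1-q_t\ge\exp(-q_t/(1-\epsilon))$. By \eqref{eq:harris}, Jensen's inequality and \eqref{eq:mean},
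\[
\theta\ge\E\exp\left(-\frac{\sum_tq_t}{1-\epsilon}\right)-o(1)\ge e^{-(1+o(1))Tp}-o(1)\ge(1-p)^T-o(1).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:low}]
The upper bound is in Proposition~\ref{prop:KY}. For the lower bound, fix a collision-free code, let $\mathbf A$ be uniform, and list the message probabilities as $\pi_1\ge\pi_2\ge\cdots$, padded with zeros. Let $g_t=p(1-p)^{t-1}$ be the geometric distribution.

If none of the first $T$ functions is injective on $\mathbf A$, the encoder must use a later one. Apply Lemma~\ref{lem:cover} for $T\le\Lambda/p$, and note that $(1-p)^T\le e^{-\Lambda}$ for larger $T$. Since $\Lambda$ is arbitrary, there is a positive $\eta=o(1)$, not depending on the code, such that
\begin{equation}\label{eq:tails}
\sum_{t>T}\pi_t\ge\sum_{t>T}g_t-\eta\qquad\text{for all }T\ge0 .
\end{equation}
For $u>0$, define
\[
\Phi_\pi(u)=\sum_t\min\{\pi_t,u\}=\min_{T\ge0}\Big(Tu+\sum_{t>T}\pi_t\Big),
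\]
and define $\Phi_g$ in the same way. By \eqref{eq:tails}, $\Phi_g-\Phi_\pi\le\eta$. We also have $\Phi_g(u)\le\sum_t\sqrt{ug_t}\le2\sqrt{u/p}$.

Eventually $c_k\le2$, so all $\pi_t$ and $g_t$ are at most $2p$. Integrating term by term gives
\[
\int_0^{2p}\Phi_\pi(u)\,\frac{du}{u}=1+\ln(2p)+H(\pi)\ln(2),
\]
and likewise for $g$. Subtracting, and splitting the integral at $u=\eta p$, we get
\[
\big(H(g)-H(\pi)\big)\ln(2)\le4\sqrt\eta+\eta\ln\frac2\eta=o(1).
\]
Hence $R_v^*(n,k,b)\ge\Hg(p)-o(1)$.

Finally, if $k^2/b\to\infty$, then $p\le e^{-k(k-1)/(2b)}\to0$. In that case $\Hg(p)=\log(1/p)+\log(e)+o(1)$, which gives \eqref{eq:exact}.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{KY} J. Kang and W. Yu, ``Minimum feedback for collision-free scheduling in massive random access,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021; arXiv:2007.15497.
\bibitem{SAY} R. Song, K. M. Attiah, and W. Yu, ``Coded downlink massive random access and a finite de Finetti theorem,'' arXiv:2405.08301.
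\bibitem{FK} M. L. Fredman and J. Koml\'os, ``On the size of separating systems and families of perfect hash functions,'' \emph{SIAM J. Algebraic Discrete Methods}, vol. 5, pp. 61--68, 1984.
\bibitem{Korner} J. K\"orner, ``Fredman--Koml\'os bounds and information theory,'' \emph{SIAM J. Algebraic Discrete Methods}, vol. 7, pp. 560--570, 1986.
\bibitem{Nilli} A. Nilli, ``Perfect hashing and probability,'' \emph{Combin. Probab. Comput.}, vol. 3, pp. 407--409, 1994.
\bibitem{Arikan} E. Ar{\i}kan, ``An upper bound on the zero-error list-coding capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, pp. 1237--1240, 1994.
\bibitem{DGR} M. Dalai, V. Guruswami, and J. Radhakrishnan, ``An improved bound on the zero-error list-decoding capacity of the 4/3 channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, pp. 749--756, 2020.
\bibitem{GR} V. Guruswami and A. Riazanov, ``Beating Fredman--Koml\'os for perfect $k$-hashing,'' in \emph{Proc. ICALP}, 2019; arXiv:1805.04151.
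\bibitem{CD} S. Costa and M. Dalai, ``New bounds for perfect $k$-hashing,'' \emph{Discrete Appl. Math.}, vol. 289, 2021; arXiv:2002.11025.
\bibitem{DCD} S. Della Fiore, S. Costa, and M. Dalai, ``New upper bounds for $(b,k)$-hashing,'' arXiv:2101.10916. See also ``Improved bounds for $(b,k)$-hashing,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.
\bibitem{Alon} N. Alon, ``Perturbed identity matrices have high rank: Proof and applications,'' \emph{Combin. Probab. Comput.}, vol. 18, pp. 3--15, 2009.
\bibitem{LN} R. Lata{\l}a and P. Nayar, ``Hadamard products and bounds on moments of random vectors,'' \emph{Adv. Math.}, vol. 375, 2020.
\bibitem{Eldan} R. Eldan, ``Thin shell implies spectral gap up to polylog via a stochastic localization scheme,'' \emph{Geom. Funct. Anal.}, vol. 23, pp. 532--569, 2013.
\bibitem{EM} A. El Alaoui and A. Montanari, ``An information-theoretic view of stochastic localization,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.
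\bibitem{EMR} R. Eldan, D. Mikulincer, and P. Raghavendra, ``Noise stability on the Boolean hypercube via a renormalized Brownian motion,'' in \emph{Proc. STOC}, 2023.
\bibitem{XY} C. Xing and C. Yuan, ``Beating the probabilistic lower bound on $q$-perfect hashing,'' \emph{Combinatorica}, vol. 43, pp. 347--366, 2023.
\bibitem{LS} S. Li and M. Shi, ``The probabilistic bound for perfect hashing is sharp only for binary alphabets,'' arXiv:2611.08230, 2026.
\bibitem{FKK} M. Fujisaki, G. Kallianpur, and H. Kunita, ``Stochastic differential equations for the non linear filtering problem,'' \emph{Osaka J. Math.}, vol. 9, pp. 19--40, 1972.
\bibitem{Gross} L. Gross, ``Logarithmic Sobolev inequalities,'' \emph{Amer. J. Math.}, vol. 97, pp. 1061--1083, 1975.
\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014, Secs. 2.7, 5.2 and 5.5.
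\bibitem{Hansel} G. Hansel, ``Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables,'' \emph{C. R. Acad. Sci. Paris}, vol. 258, pp. 6037--6040, 1964.
\bibitem{GP} R. L. Graham and H. O. Pollak, ``On the addressing problem for loop switching,'' \emph{Bell Syst. Tech. J.}, vol. 50, pp. 2495--2519, 1971.
\bibitem{Harris} T. E. Harris, ``A lower bound for the critical probability in a certain percolation process,'' \emph{Proc. Cambridge Philos. Soc.}, vol. 56, pp. 13--20, 1960.
\end{thebibliography}

\end{document}
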